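\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
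\newcommand{\sV}{\mathscr{V}}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}

\title[Miyaoka--Yau inequality and delta invariant: a short proof]
{The Miyaoka--Yau inequality and the delta invariant: a short proof for klt Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hisamoto and Iwai showed that an $n$-dimensional klt Fano variety $X$ satisfies
\[
\left(2(n+1)\widehat c_2(X)-nc_1(X)^2\right)\cdot c_1(X)^{n-2}
\ge -n\left(1-\min\{1,\delta(X)\}\right)^2c_1(X)^n,
\]
with equality only if $X$ has a finite quasi-\'etale cover of the form $\mP(1,\ldots,1,p)$.
We give a short proof of both statements. It works directly with basis type divisors
and uses no K\"ahler--Einstein metrics. In the equality case, the weighted projective
space is recognized by Euler's identity.
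\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Miyaoka--Yau inequality
\[
\left(2(n+1)c_2(X)-nc_1(X)^2\right)\cdot K_X^{n-2}\ge0
\]
is due to Yau \cite{Yau77} for canonically polarized manifolds and to Miyaoka
\cite{Miy77} for surfaces of general type. Its analogue for Fano varieties, with $-K_X$
in place of $K_X$, can fail. It is true for K\"ahler--Einstein manifolds \cite{CO75} and
for K-semistable klt Fano varieties \cite{GKP22,DGP24}, that is, when the delta invariant
$\delta(X)$ is at least $1$. Hisamoto and Iwai found that
$\delta'(X)\coloneqq\min\{1,\delta(X)\}$ bounds the failure in general.
The purpose of this paper is to give a simpler proof of their theorem.

\begin{thm}[{\cite[Theorem 1.1]{HI26}}]
\label{thm-main}
Every projective klt Fano variety $X$ of dimension $n\ge2$ satisfies
\begin{equation}
\label{eq-main}
\left(2(n+1)\widehat c_2(X)-nc_1(X)^2\right)\cdot c_1(X)^{n-2}
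\ge -n(1-\delta'(X))^2\,c_1(X)^n .
\end{equation}
In the case of equality, some finite quasi-\'etale cover of $X$ is isomorphic to
$\mP(1,\ldots,1,p)$ for an integer $p\ge1$, and $X\cong\mP^n$ if $X$ is smooth.
\end{thm}

Following Tian \cite{Tian92}, one reads the left side of \eqref{eq-main} as the
discriminant of the canonical extension sheaf $\sV$. The main difficulty is then to bound
the minimal slope of $\sV$ from below by $\delta'(X)c_1(X)^n/(n+1)$. The proofs of this
bound in \cite[Lemma 5.9]{XZ26a} and \cite[Appendix A]{HI26} rest on the
Yau--Tian--Donaldson correspondence for singular varieties and on the analysis of singular
K\"ahler--Einstein metrics. Very recently, Papazachariou \cite{Pap26} and Xu--Zhuang
\cite{XZ26b} proved algebraically that the tangent sheaf of a K-semistable Fano variety is
semistable. The first paper also treats $\sV$, and the second proves polystability.
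Both arguments are long. They use positive intersection products and Fujita approximation,
together with reduction to positive characteristic in \cite{Pap26} and Fourier--Mukai
transforms in \cite{XZ26b}.

We prove the slope bound in Section \ref{sec-slope} with none of these tools.
The plan is that of \cite{Pap26,XZ26b}. A destabilizing subsheaf of $\cT_X$ is a foliation
with algebraic leaves, and sections of $-mK_X$ generate sheaves on the space of leaves.
A count of sections bounds the slopes of these sheaves from below, and positivity of direct
images bounds them from above. As in \cite{Pap26}, we pass from $\cT_X$ to $\sV$ by taking
cones of growing dimension; pyramids play the same role for polytopes in \cite{FHK23}.
Four observations make the proof short.
\begin{enumerate}
\item The count of sections is a case of \cite[Theorem 1.5]{XZ26b}, which is credited
there to Langer for complete linear systems. We obtain it from one degree computation,
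by moving a hyperplane with the help of global vector fields
(Lemma \ref{lem-hyperplane}). Incidence varieties are also used in \cite{XZ26b}, where a
proof by jet bundles is announced.
\item We do not need the exact root of a curve class provided by \cite{LX19}. Any ample
divisor that nearly solves the underlying extremal problem is enough, by the binomial
formula (Lemma \ref{lem-polarization}).
\item One flag in one space $H^0(X,-mK_X)$, built by taking successive kernels, replaces
the filtrations of the section ring.
\item The upper bound follows by evaluating a nef direct image along the tautological
section of a family of leaves.
\end{enumerate}

In Section \ref{sec-MY} we deduce \eqref{eq-main} by the computation behind Langer's
inequality \cite{Lan04}. In the equality case we split $\sV$ into sheaves of rank one,
by flatness and vanishing as in \cite{HI26}. Euler's identity then shows at once that a
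section ring of $X$ is a polynomial ring; compare the use of derivations of graded rings in
\cite{Wah83,KW11}. This replaces several results used in \cite{HI26}: the characterizations
of toric pairs by complexity and of $\mP^n$ by degrees of curves, the uniformization theorem
in the K-semistable case, and the rationality of $\delta'$ and its invariance under covers.
Apart from textbook material, the results we quote are stated in Section \ref{sec-prelim}.

\medskip
\noindent{\bfseries Notation and conventions.}
All varieties are complex. Throughout, $X$ is a projective klt Fano variety of dimension
$n\ge2$, and we put $L\coloneqq-K_X$ and $V\coloneqq L^n$. For a torsion-free sheaf $\cE$
on $X$ we write $\deg\cE\coloneqq c_1(\cE)\cdot L^{n-1}$, and we denote the associated slope
and the extreme Harder--Narasimhan slopes by $\mu$, $\mu^{\min}$ and $\mu^{\max}$.
Semistability is preserved by finite pullbacks, by tensor products modulo torsion, and by
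restriction to general complete intersection curves of large degree
\cite[Chapters 3 and 7]{HL10}.

\section{Preliminaries}
\label{sec-prelim}

\subsection{Canonical extension sheaf}
\label{subsec-extension}
For a line bundle $A$ on $X_\reg$, let $A^\times\to X_\reg$ be the $\Gm$-bundle whose
functions of degree $m$ are the sections of $A^{\otimes m}$. The invariant vector fields on
$A^\times$ form the \emph{Atiyah bundle} of $A$, whose pullback is the tangent bundle of
$A^\times$. It does not change when $A$ is replaced by a positive power. The
\emph{canonical extension sheaf} $\sV$ is the reflexive extension to $X$ of the Atiyah bundle
of $L|_{X_\reg}$. The Euler vector field gives an exact sequence
\begin{equation}
\label{eq-atiyah}
0\longrightarrow\cO_X\longrightarrow\sV\longrightarrow\cT_X\longrightarrow0 .
\end{equation}

\subsection{Orbifold second Chern classes}
\label{subsec-chern}
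Given finitely many reflexive sheaves on $X$, there is an open set $U$, with complement of
codimension at least $3$, on which $X$ is an orbifold without divisorial isotropy and the
sheaves are orbifold vector bundles. General complete intersection surfaces lie in $U$, and
orbifold Chern numbers are computed on them; see \cite[Section 3]{GKPT19}. For a reflexive
sheaf $\cE$ of rank $r$, put
\[
\Delta(\cE)\coloneqq\left(2r\widehat c_2(\cE)-(r-1)c_1(\cE)^2\right)\cdot L^{n-2}
=\bigl(c_1(\cE)^2-2r\,\widehat{\mathrm{ch}}_2(\cE)\bigr)\cdot L^{n-2}.
\]
A finite quasi-\'etale cover multiplies this number by its degree. Since \eqref{eq-atiyah}
is exact in orbifold charts, the left side of \eqref{eq-main} is $\Delta(\sV)$.

\begin{thm}
\label{thm-BG}
Let $\cE$ be a semistable reflexive sheaf of rank $r$ on $X$.
\begin{enumerate}
\item We have $\Delta(\cE)\ge0$ \textup{(\cite[Lemma 6.5]{KMM94})}.
\item If $\Delta(\cE)=0$ and the \'etale fundamental group $\widehat\pi_1(X_\reg)$ is
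trivial, then $\cE\cong\cO_X(M)^{\oplus r}$ for a Weil divisor $M$
\textup{(\cite[Propositions 1.6 and 3.11]{GKP22})}.
\end{enumerate}
\end{thm}

Klt Fano varieties are simply connected \cite{Tak00}. Hence $\widehat\pi_1(X_\reg)$ is
trivial if $X$ is smooth, and in general it becomes trivial on a finite quasi-\'etale cover
\cite[Theorem 1.14]{GKP16}.

\subsection{Delta invariant}
Let $H$ be an ample $\Q$-divisor on $X$ with $mH$ very ample. A basis $s_1,\ldots,s_N$ of
$H^0(X,mH)$ defines the \emph{$m$-basis type divisor}
$\frac1{mN}\sum_j\operatorname{div}(s_j)\sim_\Q H$. Let $\delta_m(H)>0$ be the infimum of
the log canonical thresholds of these divisors. By \cite{FO18,BJ20}, the limit
$\delta(H)\coloneqq\lim_m\delta_m(H)$ exists and is positive. We have
$\delta(tH)=\delta(H)/t$, and by definition $\delta(X)=\delta(L)$.
The next lemma is well known (cf.\ \cite[Section 7]{BJ20}, \cite{Gol20}).

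\begin{lem}
\label{lem-torus}
If a torus $T$ acts on $(X,\cO_X(mH))$, then $\delta_m(H)$ can be computed using only bases
of $T$-eigenvectors.
\end{lem}

\begin{proof}
To a complete flag in $H^0(X,mH)$ attach the product $\mathfrak a$ of the base ideals of its
members. Given a basis, order it by decreasing value of a valuation computing
$\lct(\prod s_j)$. The resulting flag has $\lct(\mathfrak a)\le\lct(\prod s_j)$.
A general one-parameter subgroup of $T$ degenerates this flag to a $T$-fixed flag. This does
not increase $\lct(\mathfrak a)$, by lower semicontinuity of log canonical thresholds
\cite[Appendix A]{Blu18}. Finally, the ideal of a fixed flag contains the product of the
members of an adapted eigenbasis.
\end{proof}

\subsection{Foliations and direct images}
We use two classical theorems.

\begin{thm}[{\cite{BM16,KST07}}]
\label{thm-BM}
Let $0\ne\cF\subsetneq\cT_X$ be a term of the Harder--Narasimhan filtration with
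$\mu^{\min}(\cF)>0$. Then $\cF$ is a foliation with algebraic leaves. That is, there is a
dominant rational map $g\colon X\dashrightarrow Y$ with irreducible general fibers such that
$\cF=\ker dg$ at the general point.
\end{thm}

\begin{thm}[{Semipositivity; see \cite[Section 2]{VZ01}}]
\label{thm-nef}
Let $f\colon Z\to C$ be a surjective morphism with connected fibers from a smooth projective
variety to a smooth curve. Let $M$ be a divisor on $Z$ and $\Gamma$ an effective
$\Q$-divisor. Assume that $M-\Gamma$ is semiample and that $(F,\Gamma|_F)$ is klt for a
general fiber $F$. Then $f_*\cO_Z(K_{Z/C}+M)$ is nef.
\end{thm}

\section{Miyaoka--Yau inequality for klt Fano varieties}
\label{sec-MY}

\subsection{Proof of Theorem \ref{thm-main}}
The following estimate is proved in Section \ref{sec-slope}, independently of the present
section.

\begin{thm}
\label{thm-slope}
We have $\mu^{\min}(\sV)\ge\delta'(X)V/(n+1)$.
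\end{thm}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\sV_\bullet$ be the Harder--Narasimhan filtration of $\sV$, and let
$\cQ_i\coloneqq(\sV_i/\sV_{i-1})^{\vee\vee}$ have rank $r_i$. List the numbers
$\mu(\cQ_i)/V$, each repeated $r_i$ times, as $x_0\ge\cdots\ge x_n$. They are rational and
their sum is $1$.

\begin{step}[The inequality]
Choose $U$ as in Subsection \ref{subsec-chern} for all $\sV_i$ and $\cQ_i$. In orbifold
charts, the maps $\sV_i/\sV_{i-1}\to\cQ_i$ are injective, and bijective in codimension one.
The second Chern characters of their cokernels add up to the effective cycle of codimension
two defined by these cokernels. Let $\zeta\ge0$ be its degree. Additivity of
$\widehat{\mathrm{ch}}_2$ gives
\[
\frac{\Delta(\sV)}{n+1}
=\frac V{n+1}+2\zeta+\sum_i\frac{\Delta(\cQ_i)}{r_i}
-\sum_i\frac{c_1(\cQ_i)^2\cdot L^{n-2}}{r_i}.
\]
Here $\Delta(\cQ_i)\ge0$ by Theorem \ref{thm-BG}, and
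$c_1(\cQ_i)^2\cdot L^{n-2}\le(\deg\cQ_i)^2/V$ by the Hodge index theorem. Thus
\begin{equation}
\label{eq-langer}
\Delta(\sV)\ge-\Bigl((n+1)\sum_jx_j^2-1\Bigr)V .
\end{equation}
The numbers $y_j\coloneqq x_j-\delta'(X)/(n+1)$ have sum $1-\delta'(X)$ and are nonnegative
by Theorem \ref{thm-slope}. Therefore
\begin{equation}
\label{eq-squares}
(n+1)\sum_jx_j^2-1=(n+1)\sum_jy_j^2-\Bigl(\sum_jy_j\Bigr)^2\le n(1-\delta'(X))^2,
\end{equation}
and \eqref{eq-main} follows.
\end{step}

\begin{step}[Splitting $\sV$ in the equality case]
Assume that equality holds in \eqref{eq-main}. By \eqref{eq-squares}, at most one $y_j$ is
nonzero. So $x_0\ge x_1=\cdots=x_n>0$, and \eqref{eq-langer} is an equality. These two
properties pass to finite quasi-\'etale covers. We may thus assume that
$\widehat\pi_1(X_\reg)$ is trivial; no cover is needed if $X$ is smooth.

Equality in \eqref{eq-langer} means that $\zeta=0$, that each $\Delta(\cQ_i)=0$, and that
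each $c_1(\cQ_i)$ gives equality in the Hodge index theorem. We apply
Theorem \ref{thm-BG}\,(2). If $\sV$ is semistable, then $\sV\cong\cO_X(M_1)^{\oplus(n+1)}$,
and we put $M_0\coloneqq M_1$. Otherwise $\cQ_1\cong\cO_X(M_0)$ and
$\cQ_2\cong\cO_X(M_1)^{\oplus n}$. In both cases, after removing from $U$ a subset of
codimension at least $3$, we have an exact sequence of orbifold vector bundles
\begin{equation}
\label{eq-two-step}
0\longrightarrow\cO_U(M_0)\longrightarrow\sV|_U
\longrightarrow\cO_U(M_1)^{\oplus n}\longrightarrow0 .
\end{equation}

For $j=0,1$, let $D$ be a positive multiple of $M_j-x_jL$ that is an integral Weil divisor.
Then $D\cdot L^{n-1}=D^2\cdot L^{n-2}=0$, so $\cO_X\oplus\cO_X(D)$ is semistable with
$\Delta=0$. Theorem \ref{thm-BG}\,(2) and the Krull--Schmidt theorem give $D\sim0$.
Hence $M_j\sim_\Q x_jL$.

In particular $M_0-M_1$ is $\Q$-Cartier, so $\cO_X(M_0-M_1)$ is Cohen--Macaulay
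\cite[Corollary 5.25]{KM98}. As $X\setminus U$ has codimension at least $3$ and
$M_0-M_1-K_X$ is ample, Kawamata--Viehweg vanishing yields
\[
H^1(U,\cO_U(M_0-M_1))=H^1(X,\cO_X(M_0-M_1))=0 .
\]
Thus \eqref{eq-two-step} splits, and $\sV\cong\cO_X(M_0)\oplus\cO_X(M_1)^{\oplus n}$ by
reflexivity.
\end{step}

\begin{step}[Euler's identity]
The group $\Cl(X)$ is torsion-free, because a nonzero torsion class defines a nontrivial
\'etale cover of $X_\reg$. So $M_0$ and $M_1$ generate a cyclic subgroup. Write
$M_0\sim pA$ and $M_1\sim p'A$, where $A$ is an ample Weil divisor and $p,p'$ are coprime
positive integers.

The ring of functions on $A^\times$ is $R=\bigoplus_{m\ge0}H^0(X,mA)$, and $\sV|_{X_\reg}$
is the Atiyah bundle of $A$. The splitting of $\sV$ therefore gives a frame of vector fields
$\partial_0,\ldots,\partial_n$ on $A^\times$, homogeneous of degrees $-p,-p',\ldots,-p'$.
Write the Euler field as $\sum_jt_j\partial_j$, where $t_j\in R$ have degrees
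$p,p',\ldots,p'$. Then
\[
m\,s=\sum_{j=0}^nt_j\,\partial_j(s)\qquad\text{for all }s\in R_m .
\]
Each $\partial_j(s)\in R$ has degree less than $m$, so the $t_j$ generate $R$ by induction
on $m$. They are algebraically independent since $\dim R=n+1$. Consequently
\[
X=\Proj R\cong\mP(p,p',\ldots,p')\cong\mP(p,1,\ldots,1),
\]
where the last isomorphism comes from the Veronese subring $\C[t_0^{p'},t_1,\ldots,t_n]$.
As $n\ge2$, this variety is smooth only for $p=1$.
\end{step}
All assertions of the theorem are now proved.
\end{proof}

\subsection{Sharpness}

\begin{ex}[{cf.\ \cite[Subsection 3.2]{HI26}}]
For $X=\mP(1,\ldots,1,p)$ we have $\sV\cong\cO_X(p)\oplus\cO_X(1)^{\oplus n}$, so
\eqref{eq-langer} is an equality. Moreover $\delta(X)=(n+1)/(n+p)$ by
\cite[Corollary 7.16]{BJ20}, so $y_1=\cdots=y_n=0$. Thus both Theorem \ref{thm-slope} and
\eqref{eq-main} are sharp.
\end{ex}

\section{Slope estimates}
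\label{sec-slope}

We first treat the tangent sheaf. Theorem \ref{thm-slope} is deduced from this case in
Subsection \ref{subsec-cone}.

\begin{thm}
\label{thm-tangent}
We have $\mu^{\min}(\cT_X)\ge\delta'(X)V/n$.
\end{thm}

\subsection{Two lemmas}

\begin{lem}[{cf.\ \cite[Theorem 1.5]{XZ26b}}]
\label{lem-hyperplane}
Let $Y$ be a smooth projective variety of dimension $q\ge1$, let $\phi\colon Y\to\mP^q$ be
finite, and put $B\coloneqq\phi^*\cO(1)$. Let $\cG$ be a $B$-semistable torsion-free sheaf of
slope $\nu B^q$, and let $0\ne W\subset H^0(Y,\cG)$. For a general hyperplane $h$, the
sections in $W$ that vanish at the general points of $\phi^*h$ form a subspace of
codimension at least $\frac q{q+\nu}\dim W$.
\end{lem}

\begin{proof}
Note that $\nu\ge0$. The pullback of a semistable subsheaf of $\phi_*\cG$ is semistable and
maps nontrivially to $\cG$. Hence $\cE\coloneqq(\phi_*\cG)^{\vee\vee}$ has maximal slope at
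most $\nu$. Since $\phi^*h$ is reduced, the subspace in question is $W\cap H^0(\cE(-h))$.
Its dimension is upper semicontinuous in $h$, so it is enough to find one hyperplane
satisfying the bound.

Take $q-1$ general vector fields on $\mP^q$, given by matrices $A_1,\ldots,A_{q-1}$.
As $\cT_{\mP^q}$ is globally generated, there is an open set $U$, with complement of
codimension at least $2$, on which they are linearly independent and $\cE$ is locally free.
For $x\in U$, the hyperplane through $x$ tangent to these fields is
\[
h_x=\{y\in\mP^q:\det(y,x,A_1x,\ldots,A_{q-1}x)=0\}.
\]
These hyperplanes form a smooth prime divisor $I\subset U\times\mP^q$ of bidegree $(q,1)$.
It contains the diagonal, whose normal bundle in $I$ is trivialized by the vector fields.

View local sections of $W\otimes\cO_U$ as sections of $\mathrm{pr}_2^*\cE$. Let $\cW^j$
consist of those whose restriction to $I$ vanishes to order at least $j$ along the diagonal.
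Taking leading terms gives injections
\[
\cW^j/\cW^{j+1}\hookrightarrow\cE|_U\otimes\Sym^j\bigl(\cO_U^{\oplus(q-1)}\bigr).
\]
These quotients are torsion-free, so the filtration stabilizes. Its last term consists of
the sections divisible by the equation of $I$:
\[
\cW^\infty=(W\otimes\cO_U)\cap\bigl(H^0(\cE(-1))\otimes\cO_U(-q)\bigr).
\]
The rank $w$ of $\cW^\infty$ is $\dim\bigl(W\cap H^0(\cE(-h_x))\bigr)$ for general $x$.
Adding up degrees, we get
\[
0=\deg(W\otimes\cO_U)\le\nu(\dim W-w)-qw ,
\]
which says that $\dim W-w\ge\frac q{q+\nu}\dim W$.
\end{proof}

Now let $g\colon X\dashrightarrow Y$ be dominant, with $q\coloneqq\dim Y\ge1$. For a nef
divisor $M$ on a smooth projective birational model of $Y$, put
$\|M\|\coloneqq g^*M\cdot L^{n-1}$. This number is computed on any model of $X$ that maps to
both $X$ and the model of $Y$. We omit birational pullbacks from the notation.

\begin{lem}
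\label{lem-polarization}
For every $\varepsilon>0$ there is a very ample divisor $B$ on a smooth projective model of
$Y$ such that
\[
\frac{M\cdot B^{q-1}}{B^q}\le(1+\varepsilon)\frac{\|M\|}{\|B\|}
\]
for every nef divisor $M$ on every higher model.
\end{lem}

\begin{proof}
Let $F\subset X$ be the closure of a general fiber. The Khovanskii--Teissier inequalities
\cite[Section 1.6]{Laz04} give $\|M\|^q\ge M^q\,(L^{n-q}\cdot F)\,V^{q-1}$. So the supremum
$c$ of $M^q/\|M\|^q$, over all ample divisors on all smooth models, is finite. By
continuity, $M^q\le c\|M\|^q$ also holds for nef $M$.

Given $0<t<1$, choose an ample $B$ with $B^q\ge(1-t^2)c\|B\|^q$. The assertion is invariant
under scaling $B$ and $M$. So we may assume that $\|B\|=1$, and it suffices to show that
$M\cdot B^{q-1}\le(1+\varepsilon)B^q$ whenever $\|M\|\le1$. All terms in the binomial
expansion of $(B+tM)^q$ are nonnegative, so
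\[
B^q+qt\,M\cdot B^{q-1}\le(B+tM)^q\le c(1+t)^q\le\frac{(1+t)^q}{1-t^2}B^q .
\]
Thus $M\cdot B^{q-1}\le(1+O(t))B^q$, with a constant depending only on $q$. Take $t$ small.
\end{proof}

\subsection{Proof of Theorem \ref{thm-tangent}}
\setcounter{step}{0}
Let $\cF\subset\cT_X$ be the largest term of the Harder--Narasimhan filtration with
$\mu^{\min}(\cF)\ge\delta'(X)V/n$. It is nonzero because $\mu(\cT_X)=V/n$. Suppose, for a
contradiction, that $\cN\coloneqq\cT_X/\cF$ has rank $q\ge1$. Then
$\mu(\cN)<\delta'(X)V/n$, so there are $\varepsilon>0$ and a rational number
$0<\lambda<\delta'(X)$ with
\begin{equation}
\label{eq-contrary}
\deg\cN<\frac\lambda{1+\varepsilon}\cdot\frac{qV}n .
\end{equation}
Let $g\colon X\dashrightarrow Y$ be given by Theorem \ref{thm-BM}. Choose the model $Y$ and
the divisor $B$ by Lemma \ref{lem-polarization}, and fix a finite morphism
$\phi\colon Y\to\mP^q$ with $\phi^*\cO(1)=B$. Slopes on $Y$ carry the subscript $B$.

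\begin{step}[Sheaves generated by sections along the leaves]
Let $mL$ be very ample and let $0\ne W\subset H^0(X,mL)$. On a normal variety, torsion-free
quotients of $W\otimes\cO$ correspond to rational maps to a Grassmannian of $W$. The first
Chern class of a quotient is the pullback of the Pl\"ucker class. Restriction of $W$ to the
general fibers of $g$ defines such a map on $Y$, and hence on $X$. Denote the corresponding
quotients by $\cA_Y(W)$ and $\cA_X(W)$. We claim that
\begin{equation}
\label{eq-compare}
\mu^{\min}(\cA_X(W))\ge\frac{\|B\|}{1+\varepsilon}\cdot\frac{\mu_B^{\min}(\cA_Y(W))}{B^q}.
\end{equation}

Let $\cQ$ be the last Harder--Narasimhan quotient of $\cA_X(W)$. Let
$\cK\subset\cK'\subset W\otimes\cO_X$ be the kernels of the maps to $\cA_X(W)$ and to $\cQ$.
Differentiation along $\cF$ preserves $\cK$, since $\cK$ is saturated and is generically
pulled back from $Y$. It therefore induces an $\cO_X$-linear map
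$\cF\otimes(\cK'/\cK)\to\cQ$. This map vanishes, because $\mu^{\min}(\cF)>0$ and all
Harder--Narasimhan slopes of $\cK'/\cK$ exceed $\mu(\cQ)$. So the map to the Grassmannian
defined by $\cQ$ is constant along the leaves, and it factors through $Y$.

Let $M$ be the pullback of the Pl\"ucker class to a model of $Y$ on which this map is a
morphism. Then $M$ is nef and $\deg\cQ=\|M\|$. The same map defines a quotient of
$\cA_Y(W)$ with the rank of $\cQ$ and with degree $M\cdot B^{q-1}$. Now \eqref{eq-compare}
follows from Lemma \ref{lem-polarization}.
\end{step}

\begin{step}[A flag of large average slope]
Put $W_0\coloneqq H^0(X,mL)$ and $N\coloneqq\dim W_0$. As long as $W_i\ne0$, let $\cG_i$ be
the last Harder--Narasimhan quotient of $\cA_Y(W_i)$, and set
\[
W_{i+1}\coloneqq\ker\bigl(W_i\to H^0(Y,\cG_i)\bigr),\qquad
n_i\coloneqq\dim W_i/W_{i+1},\qquad
\nu_i\coloneqq\mu_B(\cG_i)/B^q .
\]
Since $W_i$ generates $\cG_i$, we have $n_i>0$. So the process stops, and $\sum n_i=N$.
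Put $\bar\nu\coloneqq\frac1N\sum n_i\nu_i$.

On a fixed resolution of $g$, let $\Sigma\coloneqq g^*\phi^*h$. We take the hyperplane $h$
very general, so that it serves for all $m$. If $s\in W_i$ vanishes on $\Sigma$, then its
image in $\cA_Y(W_i)$, and hence in $\cG_i$, vanishes at the general points of $\phi^*h$.
Apply Lemma \ref{lem-hyperplane} to each $W_i/W_{i+1}\subset H^0(Y,\cG_i)$. Together with
the convexity of $\nu\mapsto q/(q+\nu)$, this gives
\[
h^0(\Sigma,mL)\ge\dim(W_0|_\Sigma)\ge\sum_i\frac{qn_i}{q+\nu_i}\ge\frac{qN}{q+\bar\nu}.
\]
By asymptotic Riemann--Roch, $h^0(\Sigma,mL)\sim\|B\|m^{n-1}/(n-1)!$ and $N\sim Vm^n/n!$.
Hence $\liminf_m\bar\nu/m\ge qV/(n\|B\|)$. By \eqref{eq-compare} and \eqref{eq-contrary},
we can fix $m$ such that $\lambda<\delta_m(L)$ and
\begin{equation}
\label{eq-large}
\deg\cN<\frac\lambda{mN}\sum_in_i\,\mu^{\min}(\cA_i),
\qquad\text{where }\cA_i\coloneqq\cA_X(W_i).
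\end{equation}
\end{step}

\begin{step}[Use of the delta invariant]
Let $\pi\colon\widetilde X\to X$ be a log resolution of the base ideals of all $W_i$ on
which $g$ is a morphism. Let $\Phi_i$ be the fixed divisor of $\pi^*W_i$, and put
\[
\Theta\coloneqq K_{\widetilde X/X}-\frac\lambda{mN}\sum_in_i\Phi_i,\qquad
E\coloneqq\lceil\Theta\rceil,\qquad\Gamma\coloneqq E-\Theta .
\]
A basis adapted to the flag $W_\bullet$ gives a basis type divisor $D$ with
$\pi^*D\ge\frac1{mN}\sum n_i\Phi_i$. The pair $(X,\lambda D)$ is klt, so all coefficients of
$\Theta$ exceed $-1$. Thus $E$ is effective and $\pi$-exceptional. The divisor $\Gamma$ has
simple normal crossing support and coefficients in $[0,1)$, and
\begin{equation}
\label{eq-adjoint}
E-K_{\widetilde X}-\Gamma\sim_\Q(1-\lambda)L+\frac\lambda{mN}\sum_in_i(mL-\Phi_i).
\end{equation}
\end{step}

\begin{step}[The family of leaves over a curve]
Let $C$ be the intersection of $n-1$ general members of a large multiple of $L$. Near $C$,
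the map $\pi$ is an isomorphism, $\cF$ is a subbundle of $\cT_X$, and the $\cA_i$ are locally
free. We regard $C$ as a curve in $\widetilde X$ disjoint from $E$. Restriction to $C$
multiplies both sides of \eqref{eq-large} by the same large factor. So we may assume that
\begin{equation}
\label{eq-curve}
b\coloneqq\deg(\cN|_C)+1<\frac\lambda{mN}\sum_in_i\,\mu^{\min}(\cA_i|_C).
\end{equation}

We use the graph construction of \cite{BM16}. Let $Z_0$ be the component of
$C\times_Y\widetilde X$ that dominates $C$. The pairs $(c,x)$ with $x$ on the local leaf
through $c$ form a germ of complex submanifold of $C\times\widetilde X$ along the diagonal
copy of $C$. This germ lies in $Z_0$ and has the same dimension. It is therefore a branch of
$Z_0$, and it lifts to an open subset of the normalization. Resolve the normalization without
changing its smooth locus. We obtain a smooth projective variety $Z$ with morphisms
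\[
f\colon Z\to C,\qquad u\colon Z\to\widetilde X,
\]
and a section $\sigma$ of $f$ with normal bundle $\cF|_C$, such that $u\circ\sigma$ is the
inclusion of $C$. As $C$ is general, $u$ identifies a general fiber $F$ of $f$ with a general
fiber of $g\colon\widetilde X\to Y$. In particular, $(F,u^*\Gamma|_F)$ is klt.

The surjection $W_i\otimes\cO_Z\to u^*\cO(mL-\Phi_i)$ factors through $f^*(\cA_i|_C)$,
because it does so on general fibers. It defines a morphism $Z\to\mP(\cA_i|_C)$. On this
projective bundle, $\cO(1)$ minus $t$ times a fiber is ample for every rational
$t<\mu^{\min}(\cA_i|_C)$ \cite[Section 6.4]{Laz04}. So $u^*(mL-\Phi_i)-tF$ is semiample for
such $t$. Set
\[
M\coloneqq u^*(E-K_{\widetilde X})-bF .
\]
By \eqref{eq-adjoint}, \eqref{eq-curve} and $\lambda<1$, the divisor $M-u^*\Gamma$ is
semiample. Theorem \ref{thm-nef} shows that $f_*\cO_Z(K_{Z/C}+M)$ is nef.

On the fiber $F$ over a general point $c$, adjunction gives $(K_{Z/C}+M)|_F\sim E|_F$.
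This divisor is effective and misses $\sigma(c)$. Hence the evaluation map
\[
f_*\cO_Z(K_{Z/C}+M)\longrightarrow\sigma^*\cO_Z(K_{Z/C}+M)
\]
is nonzero. But its target has degree
\[
-\deg(\cF|_C)+L\cdot C-b=\deg(\cN|_C)-b=-1 .
\]
This contradicts nefness and proves Theorem \ref{thm-tangent}. \qed
\end{step}

\subsection{Proof of Theorem \ref{thm-slope}}
\label{subsec-cone}
Fix a rational number $0<a<\delta'(X)/(n+1)$ and an integer $k\ge2$. Choose $\ell$ such that
$\ell L$ is very ample and $e\coloneqq\ell/a$ is an integer. Put
\[
R\coloneqq\bigoplus_{j\ge0}H^0(X,j\ell L),\qquad
S\coloneqq R[z_1,\ldots,z_k],\qquad P\coloneqq\Proj S,
\]
where $R_j$ has degree $ej$ and each $z_i$ has degree $1$. Then $P$ has dimension
$d\coloneqq n+k$, and it is covered by the charts
\begin{equation}
\label{eq-charts}
\{z_i\ne0\}\cong\Spec R\times\mA^{k-1},\qquad
\{s\ne0\}\cong X_s\times(\mA^k/\boldsymbol\mu_e)\quad(s\in R_1).
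\end{equation}
The quotient by the $e$-th roots of unity is quasi-\'etale since $k\ge2$. The cone $\Spec R$
is klt \cite[Lemma 3.1]{Kol13}, so $P$ is klt.

Let $H$ be the ample class of the divisors $H_i\coloneqq\{z_i=0\}$. Let
$\rho\colon P\dashrightarrow X$ and $z\colon P\dashrightarrow\mP^{k-1}$ be the projections.
Then $\rho^*L\sim_\Q H/a$. Outside a subset of codimension at least $2$, the map $z$ is a
fiber bundle with fiber $(\ell L)^\times$ and structure group $\Gm$. On that open set,
Subsection \ref{subsec-extension} gives an exact sequence
\begin{equation}
\label{eq-tangent-P}
0\longrightarrow\rho^*\sV\longrightarrow\cT_P
\longrightarrow z^*\cT_{\mP^{k-1}}\longrightarrow0 .
\end{equation}
In particular $-K_P\sim_\Q(k+1/a)H$, so $P$ is a klt Fano variety.

\begin{claim}
\label{claim-delta}
We have $\delta(H)\ge d+1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim-delta}]
Fix a rational number $0<\lambda<d+1$. We must show that $(P,\lambda D)$ is log canonical for
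every $m$-basis type divisor $D$ of $H$, when $m$ is large and divisible. Apply
Lemma \ref{lem-torus} to the torus scaling the $z_i$. We may then assume that the basis of
$S_m$ consists of elements $sz^\alpha$, where $ej+|\alpha|=m$ and, for each $\alpha$, the
section $s$ runs through a basis of $R_j$. Thus
\[
D=c_m\sum_iH_i+(1-kc_m)\,a\,\rho^*D',\qquad
c_m=\frac{\sum_{i<m}\dim S_i}{m\dim S_m}\longrightarrow\frac1{d+1},
\]
where $D'$ is a convex combination of $j\ell$-basis type divisors of $L$ with $j\ge1$.

Let $w_{m,j}$ be the total weight of the index $j$ in $D'$. It does not depend on the basis.
For fixed $j$ it tends to $0$ as $m\to\infty$, because only $O(m^{k-1})$ basis elements
involve $R_j$. Since $1/\lct$ is convex,
\[
\frac1{\lct(X,D')}\le\sum_j\frac{w_{m,j}}{\delta_{j\ell}(L)}
\longrightarrow\frac1{\delta(X)} .
\]
Also, $b_m\coloneqq\lambda(1-kc_m)a$ tends to $\lambda(n+1)a/(d+1)<\delta'(X)$. So for large
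$m$ we have $\lambda c_m<1$ and $b_m<1$, and $(X,b_mD')$ is log canonical. The cone over this
pair is then log canonical as well \cite[Lemma 3.1]{Kol13}. Hence $(P,\lambda D)$ is log
canonical in each of the charts \eqref{eq-charts}.
\end{proof}

As $k+1/a>d+1$, the claim gives $\delta'(P)\ge(d+1)/(k+1/a)$. By Theorem \ref{thm-tangent}
for $P$, every torsion-free quotient $\cN$ of $\cT_P$ of rank $r$ satisfies
\begin{equation}
\label{eq-slope-P}
c_1(\cN)\cdot H^{d-1}\ge r\Bigl(1+\frac1d\Bigr)H^d .
\end{equation}

Next, for every Weil divisor $D$ on $X$ we have
\[
\frac{\rho^*D\cdot H^{d-1}}{H^d}=\frac{D\cdot L^{n-1}}{aV}.
\]
Indeed, if $D$ is prime with ideal $J\subset R$, then
$\rho^*D=\Proj(R/J)[z_1,\ldots,z_k]$. Its Hilbert function shows that the two sides agree up
to a factor independent of $D$, and the case $D=L$ shows that this factor is $1$.

Finally, let $\cQ=\sV/\cE$ be a torsion-free quotient of rank $q\ge1$. By
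\eqref{eq-tangent-P}, $\cT_P/\rho^*\cE$ extends to a torsion-free quotient of $\cT_P$ with
rank $q+k-1$ and first Chern class $\rho^*c_1(\cQ)+kH$. For this quotient,
\eqref{eq-slope-P} reads
\[
\frac{\deg\cQ}{aV}+k\ge q+k-1+\frac{q+k-1}{n+k}.
\]
Letting $k\to\infty$ gives $\deg\cQ\ge qaV$. Theorem \ref{thm-slope} follows as $a$ tends to
$\delta'(X)/(n+1)$. \qed

\end{document}
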